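\documentclass[11pt]{amsart}
\usepackage[T5,T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\st}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Tr}{\mathtt{Tr}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tH}{\widehat{H}}
\DeclareMathOperator{\res}{res}
\newcommand{\Hung}{H{\fontencoding{T5}\selectfont\uhorn}ng}
\newcommand{\Chon}{Ch{\fontencoding{T5}\selectfont\ohorn}n}

\title{Elementary sub-Hopf algebras and the localized Singer transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\`a showed that the Singer transfer detects $d_0$ and $e_0$. We show that it detects every class in the cohomology of the Steenrod algebra after multiplication by a high power of either one. More precisely, the total transfer becomes an isomorphism when the preimages of these powers are inverted. There is a similar theorem for each maximal elementary sub-Hopf algebra $E(m)$, $m\ge2$.
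\end{abstract}

\maketitle

\section{Introduction}

The cohomology $H^{*,*}(\st)$ of the mod $2$ Steenrod algebra is the input of the Adams spectral sequence for the sphere. Singer \cite{Singer} proposed to approach it through modular invariant theory. Let $V_n$ be an elementary abelian $2$--group of rank $n$. For a sub-Hopf algebra $B\subset\st$, write $P_BH_*(BV_n)$ for the homology classes killed by all elements of $B$ of positive degree, and set
\[
\T(B)=\bigoplus_{n\ge0}\,[P_BH_*(BV_n)]_{GL(n)},\qquad GL(n)=GL(n,\F).
\]
Concatenation makes $\T(B)$ a commutative algebra. Singer's maps
\[
\Tr^{\st}\colon P_{\st}H_d(BV_n)\longrightarrow H^{n,n+d}(\st)
\]
induce an algebra homomorphism $\varphi\colon\T(\st)\to H^{*,*}(\st)$. We call $n$ the \emph{rank} and $d$ the \emph{stem} of a class in $H^{n,n+d}$.

The transfer is an isomorphism in ranks at most $3$ (Singer \cite{Singer}, Boardman \cite{Boardman}). In rank $4$, Bruner, H\`a and \Hung{} \cite{BHH} proved that it misses the $Sq^0$--family of $g\in H^{4,24}(\st)$. Thus inverting $Sq^0$, as Minami \cite{Minami} had suggested, does not make it an isomorphism. The main theorem of H\`a \cite{Ha} says that $d_0\in H^{4,18}(\st)$ and $e_0\in H^{4,21}(\st)$ are in the image, while $g$ is not. The rest of the image in rank $4$ was determined by \Hung{} \cite{Hung}, Nam \cite{Nam}, and \Hung{} and Qu\`ynh \cite{HQ}.

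In higher ranks, the results known to us concern generic degrees \cite{Nam} or particular classes and families. The classes $Ph_1$ and $Ph_2$ are not detected \cite{Singer,Quynh}. \Chon{} and H\`a \cite{CH} showed that the generators called $n$, $r$ and $k$, of ranks $5$, $6$ and $7$, are detected, and that those called $i$ and $j$ are not. Singer conjectured that $\varphi$ is injective. Ph\'uc \cite{Phuc1,Phuc2} has reported computer-assisted counterexamples in rank $6$, and disputes an earlier one of Sum \cite{Sum} in rank $5$.

In this paper we treat all ranks at once. We show that the two classes detected by H\`a control both the cokernel and the kernel of the transfer.

\begin{theorem}\label{thm:main}
Let $\delta$ be $d_0$ or $e_0$.
\begin{enumerate}
\item[(i)] For every $u\in H^{*,*}(\st)$, the class $\delta^Nu$ is in the image of the Singer transfer for all sufficiently large $N$.
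\item[(ii)] Every element of $\ker\varphi$ is annihilated by some $\zeta\in\T(\st)$ such that $\varphi(\zeta)$ is a power of $\delta$.
\item[(iii)] No single exponent works in {\rm(i)}. For each $N\ge0$, infinitely many of the classes $\delta^N\cdot P^jd_0$, where $P$ is the Adams periodicity operator, are not in the image.
\end{enumerate}
\end{theorem}

The first two parts are a case of a more general statement. The maximal elementary sub-Hopf algebras $E(m)$, $m\ge1$, have cohomology $\F[h_{t,s}\mid 0\le s<m\le t]$. For $m\ge2$, call a monomial $\mu=h_{m,0}^{i_0}\cdots h_{m,m-1}^{i_{m-1}}$ \emph{good} if all $i_s$ are positive and
\begin{equation}\label{eq:good}
(2^m-2)\,i_0<\sum_{s=1}^{m-1}(2^s+1)\,i_s .
\end{equation}
A bihomogeneous class $\delta\in H^{*,*}(\st)$ is \emph{good of type $m$} if it restricts to a good monomial on $E(m)$ and to zero on every other $E(m')$. Both $d_0$ and $e_0$ are good of type $2$. Palmieri's stratification theorem \cite{Palmieri} supplies good classes of every type $m\ge2$.

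\begin{theorem}\label{thm:general}
Let $\delta$ be good of type $m$, with restriction $\mu$, and let $\Sigma\subset\T(\st)$ be the set of bihomogeneous elements whose transfer is a power of $\delta$. Then {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:main} hold for $\delta$, and both maps
\[
\Sigma^{-1}\T(\st)\xrightarrow{\ \varphi\ }\delta^{-1}H^{*,*}(\st)\xrightarrow{\ \res\ }\mu^{-1}H^{*,*}(E(m))^{\st}
\]
are isomorphisms.
\end{theorem}

The point is the first isomorphism; for the periodicity theory of $H^{*,*}(\st)$ itself, see Palmieri \cite{PalmieriMemoir}. The localized rings are large, and no calculation in boundedly many ranks can account for the classes that the theorem detects.

\begin{corollary}\label{cor:large}
The image of the Singer transfer contains a polynomial algebra on infinitely many generators. It is not generated, as an algebra, by classes of bounded rank.
\end{corollary}

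H\`a's stratification conjecture predicts that each monomial $\mu$ with $i_{m-1}>0$ has a power which is the restriction of a transfer \cite[Remark 5.9]{Ha}. Theorem~\ref{thm:general} confirms this for good monomials. It does not settle the full conjecture, and it does not apply to $\delta=g$, for which $i_0=0$.

The transfer for sub-Hopf algebras, and the plan of studying $\varphi$ through $E(m)$, come from \cite{Ha}. We also borrow several standard devices: the residue pairing on Laurent polynomials \cite{LDMA}, a local cohomology spectral sequence in the manner of Greenlees \cite{Greenlees}, the Brown--Gitler weight filtration \cite{BG}, and a vanishing argument of the kind used for stable homology with polynomial coefficients (compare Betley \cite{Betley}). No machine calculation is needed.

\subsubsection*{Organization of the paper}
Section~\ref{sec:prelim} contains preliminaries. In Section~\ref{sec:E} we study the image and kernel of the $E(m)$--transfer, keeping track of exponents. In Section~\ref{sec:descent} we use a single Milnor operation to turn $E(m)$--annihilated classes into $\st$--annihilated ones. This works only in a range of degrees, which is the reason for \eqref{eq:good}. The results above are proved in Section~\ref{sec:applications}.

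\section{Sub-Hopf algebras and the $B$--transfer}\label{sec:prelim}

We use Margolis \cite{Margolis} as a general reference. Elements are taken to be homogeneous, and shifts of internal degree are omitted.

\subsection{Milnor's basis}
Let $G$ be the affine group scheme with coordinate ring $\st^*=\F[\xi_1,\xi_2,\dots]$. With $\xi_0=1$, its multiplication is
\begin{equation}\label{eq:product}
\xi_t(\gamma\gamma')=\sum_i\xi_{t-i}(\gamma)^{2^i}\xi_i(\gamma').
\end{equation}
Write $Sq(T)$ for the dual of $\xi^T=\prod\xi_t^{T_t}$ and $P_t^s$ for the dual of $\xi_t^{2^s}$. The action of $\st$ on $\F[x]=H^*(BV_1)$ is encoded by $x\mapsto\sum\xi_tx^{2^t}$. It extends to $\F[x^{\pm1}]$, and
\begin{equation}\label{eq:Pst}
P_t^s\,x^l=\binom{l}{2^s}x^{l+2^s(2^t-1)}.
\end{equation}

Unless otherwise stated, a module is a bounded below right module on which operations lower degree. An $\st$--module is then a right representation of $G$, by the rule
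\[
z\gamma=\sum_T zSq(T)\,\xi^T(\gamma).
\]
The cohomology $H^*(B;X)$ of a $B$--module $X$ is that of its cobar complex. It commutes with directed unions, and $H^0(B;X)=P_BX$. We put
\[
R_n=\F[x_1,\dots,x_n],\qquad M=H_*(BV_1),\qquad M_n=M^{\otimes n}=H_*(BV_n),
\]
and let $b_i\in M$ be dual to $x^i$.

\subsection{The algebras $E(m)$}
The normal sub-Hopf algebra $E(m)$ is defined by
\[
E(m)^*=\st^*/(\xi_1,\dots,\xi_{m-1},\xi_m^{2^m},\xi_{m+1}^{2^m},\dots).
\]
As an algebra it is exterior on the $P_t^s$ with $s<m\le t$. Its antipode is the identity, so we need not distinguish left from right $E(m)$--modules. The polynomial generator $h_{t,s}$ of its cohomology is the class of the primitive $\xi_t^{2^s}$, and has stem $2^s(2^t-1)-1$. We set $h_{t,s}=0$ for $s\ge m$.

The group $G$ acts on $H^*(E(m))$ by conjugation. By \eqref{eq:product}, the matrix $(\xi_{j-i}(\gamma)^{2^i})_{i\le j}$ depends anti-multiplicatively on $\gamma$, and $h_{t,s}$ is the restriction of its $(s,s+t)$ entry. Conjugating matrices gives
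\[
h_{m+t,s}\,\gamma=\sum_{i+l+j=t}\chi(\xi_i)^{2^s}\,h_{m+l,s+i}\,\xi_j^{2^{m+l+s+i}},
\]
where $\chi$ is the antipode. This is the action described in \cite{Palmieri}. In particular each $h_{m,s}$ is invariant, and for $t\ge1$
\begin{equation}\label{eq:triangular}
h_{m+t,s}\,\gamma\ \in\ h_{m,s}\,\xi_t^{2^{m+s}}+h_{m,s+t}\,\xi_t^{2^s}+H^*(E(m))[\xi_1,\dots,\xi_{t-1}].
\end{equation}

\begin{theorem}[Palmieri \cite{Palmieri}]\label{thm:Palmieri}
A class in $H^{*,*}(\st)$ that restricts to zero on every $E(m)$ is nilpotent. Every $\st$--invariant element of the inverse limit of the cohomology rings of the elementary sub-Hopf algebras has a $2^l$-th power, for some $l$, that comes from $H^{*,*}(\st)$.
\end{theorem}

The class $h_{m,m-1}$ vanishes on $E(m)\cap E(m')$ for $m'\ne m$. Hence a good monomial, extended by zero on the other $E(m')$, is an invariant element of the limit, and one of its powers is the restriction of a good class. The monomial $h_{m,0}\cdots h_{m,m-1}$ satisfies \eqref{eq:good}, so good classes of every type $m\ge2$ exist.

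\subsection{The $B$--transfer}
Let $\widehat M$ be the dual of $x^{-1}\F[x]$, and let $\varepsilon$ be the class of the extension $0\to\F\to\widehat M\to M\to0$. Composition with $\varepsilon^{\otimes n}$ defines
\[
\Tr^B\colon H^i(B;M_n\otimes X)\longrightarrow H^{i+n}(B;X).
\]
This is a composite of $n$ connecting homomorphisms. It is $H^*(B)$--linear, natural in $B$ and $X$, and compatible with external products. For $i=0$ and $X=\F$ it is the $B$--transfer of \cite{Singer,Ha}. Since $\varepsilon$ is an extension of $\st$--modules, the map $\Tr^{E(m)}\colon P_{E(m)}M_n\to H^n(E(m))$ is $\st$--linear.

We shall use the following consequence of \eqref{eq:Pst}, noted in \cite[Proposition 5.6]{Ha}:
\begin{equation}\label{eq:rankone}
b_{2^s(2^m-1)-1}\in P_{E(m)}M,\qquad \Tr^{E(m)}(b_{2^s(2^m-1)-1})=h_{m,s}\qquad(0\le s<m).
\end{equation}

\section{Study of the $E$--transfer}\label{sec:E}

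From now on we fix $m\ge2$ and write
\[
E=E(m),\qquad q=2^m,\qquad h=h_{m,0}.
\]
For $r\ge1$, let $E_r\subset E$ be the finite sub-Hopf algebra generated by the $P_t^s\in E$ with $t<m+r$. In degrees less than $2^r$, an $E_r$--annihilated element of $M_n$ is $E$--annihilated. In stems less than $2^r$, restriction identifies $H^*(E)$ with $H^*(E_r)$.

Over $E_r$ we allow arbitrary graded modules, and we use Tate cohomology $\tH^*$. It agrees with ordinary cohomology in positive degrees, and $\tH^0(E_r;X)=P_{E_r}X/X\omega_r$. Here $\omega_r$ is the top class of $E_r$, dual to $(\xi_m\cdots\xi_{m+r-1})^{q-1}$. Its degree is less than $q^22^r$.

\subsection{The transfer and local cohomology}
Let $C_1$ be the complex $\F[x]\to\F[x^{\pm1}]$, in degrees $0$ and $1$, and put $C_n=C_1^{\otimes n}$. By \eqref{eq:Pst}, the coefficient of $x^{-1}$ is an $E_r$--linear functional on $\F[x^{\pm1}]$. The resulting residue pairing gives
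\[
\F[x^{\pm1}]/\F[x]\cong M,\qquad \F[x^{\pm1}]/x\F[x]\cong\widehat M .
\]
Thus $C_1$ is quasi-isomorphic to $M[-1]$, and $C_1\to\F[x]\to\F$ represents $\varepsilon$. The transfer therefore extends to Tate cohomology as the composite
\begin{equation}\label{eq:local}
\tH^{i-n}(E_r;M_n)\cong\tH^i(E_r;C_n)\longrightarrow\tH^i(E_r;R_n)\longrightarrow\tH^i(E_r).
\end{equation}

Set $y_i=x_i^q$, $K=\F[y_1,\dots,y_n]$ and $\mathfrak m=(y_1,\dots,y_n)\subset K$. The action of $E_r$ on $R_n$ is $K$--linear, and is given by
\begin{equation}\label{eq:translation}
x_i\longmapsto x_i+\sum_{l=0}^{r-1}\xi_{m+l}\,y_i^{2^l}.
\end{equation}
Moreover $C_n$ is the stable Koszul complex of $R_n$ with respect to $y_1,\dots,y_n$. For a cochain complex $C$, write $C^{\le r}$ for its quotient by the terms of degree greater than $r$. The next lemma says that lifting to $C_n$ involves at most $r$ obstructions, however large $n$ is.

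\begin{lemma}\label{lem:support}
A class in $\tH^*(E_r;R_n)$ that lifts to $\tH^*(E_r;C_n^{\le r})$ also lifts to $\tH^*(E_r;C_n)$.
\end{lemma}

\begin{proof}
Let $\Delta$ be an $r\times r$ minor of the matrix $(y_i^{2^l})_{1\le i\le n,\,0\le l<r}$. By \eqref{eq:translation}, there are $K[\Delta^{-1}]$--linear combinations $u_l$ of the $x_i$ with $u_l\mapsto u_l+\xi_{m+l}$. Then $\omega_r$ sends $\prod u_l^{q-1}$ to $1$, so the ring
\[
\tH^*(E_r;R_n[\Delta^{-1}])=\tH^*(E_r;R_n)[\Delta^{-1}]
\]
is zero. The minors are Moore determinants. They all vanish at a point precisely when its coordinates span an $\F$--space of dimension less than $r$, and these points form a finite union of linear subspaces of dimension less than $r$. (If $n<r$, this union is the whole space.) Hence the finitely generated $K$--module $\tH^i(E_r;R_n)$ has dimension less than $r$.

The finite filtration of $C_n$ by cochain degree gives a spectral sequence with second page
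\[
H^p_{\mathfrak m}\bigl(\tH^i(E_r;R_n)\bigr)\ \Longrightarrow\ \tH^{p+i}(E_r;C_n).
\]
By Grothendieck's vanishing theorem, the columns $p\ge r$ are zero. The given class lies in column $0$ of the first page, and by hypothesis the first $r$ differentials vanish on it. It is therefore a permanent cycle.
\end{proof}

\subsection{Two lifting lemmas}
We first construct classes of cohomological degree one that can be lifted in two variables, at the cost of a power of $h$.

\begin{lemma}\label{lem:two}
For $1\le s<m$ there is a class $F_s\in H^1(E_r;R_2)$ that maps to $h_{m,s}\in H^1(E_r)$ and such that $h^qF_s$ lifts to $H^*(E_r;C_2)$.
\end{lemma}

\begin{proof}
We calculate in the commutative ring $H^*(E_r;R_2)$, which is an algebra over $H^*(E_r)[y_1,y_2]$. For $0\le a<m$ put
\[
\lambda_a(y)=\sum_{l=0}^{r-1}h_{m+l,a}\,y^{2^a(2^l-1)} .
\]
Let $x_3=x_1+x_2$ and $y_3=y_1+y_2$. By \eqref{eq:translation}, the coboundary of $x_i^{2^a}$ gives the relation
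\begin{equation}\label{eq:relation}
y_i^{2^a}\lambda_a(y_i)=0\qquad(i=1,2,3).
\end{equation}

Write $p=2^{s-1}$ and $\eta_i=y_i^p$, and define
\[
F_s=\sum_{l=0}^{r-1}h_{m+l,s}\,\frac{\eta_1^{2^{l+1}}\eta_2+\eta_1\eta_2^{2^{l+1}}}{\eta_1\eta_2(\eta_1+\eta_2)} .
\]
The fractions are homogeneous polynomials, invariant under permutations of $\eta_1,\eta_2,\eta_3$. The first is $1$ and the others have positive degree, so $F_s$ maps to $h_{m,s}$. Also
\[
\eta_3F_s=\eta_1\lambda_s(y_1)+\eta_2\lambda_s(y_2).
\]
Now $h^p\equiv\lambda_0(y_i)^p$ modulo $\eta_i$, while \eqref{eq:relation} gives $\eta_i\lambda_0(y_i)=0$ and $\eta_i^2\lambda_s(y_i)=0$. Hence $h^p\eta_i\lambda_s(y_i)=0$. It follows that $h^pF_s$ is killed by $\eta_3$, and by symmetry also by $\eta_1$ and $\eta_2$. Consequently
\[
h^{3p}F_s=\lambda_0(y_1)^p\,\lambda_0(y_2)^p\,h^pF_s .
\]
In one variable, $\lambda_0(y)$ vanishes when $y$ is inverted, so it lifts to $H^1(E_r;C_1)$. Thus $\lambda_0(y_1)\lambda_0(y_2)$ lifts to $H^2(E_r;C_2)$. The classes that lift form an ideal, because $C_2$ is a complex of $R_2$--modules. Since $3p<q$, the lemma follows.
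\end{proof}

When many such classes are multiplied, the cost of removing the first $r$ obstructions does not depend on the number of factors.

\begin{lemma}\label{lem:tensor}
Let $D_1,\dots,D_j$ be bounded complexes of $E_r$--modules in non-negative cochain degrees, and let $D=D_1\otimes\dots\otimes D_j$. Let $c\in H^*(E_r)$ and $u_l\in H^*(E_r;D_l^0)$. If each $cu_l$ lifts to $H^*(E_r;D_l)$, then $c^{2r}(u_1\times\dots\times u_j)$ lifts to $H^*(E_r;D^{\le r})$.
\end{lemma}

\begin{proof}
We omit shifts. Let $Y$ be a free resolution of $\F$. Represent $c$ by a surjective chain map $\pi\colon W\to Y$, where $W$ is the sum of a shift of $Y$ and a contractible, bounded above complex of free modules. Let $Z=\ker\pi$. For any complex $X$ with bounded cohomology, $H^*(E_r;Z\otimes X)$ is an extension of the kernel of $c$ on $H^*(E_r;X)$ by its cokernel. It is therefore killed by $c^2$.

Represent $u_l$ by $f_l\colon Y\to D_l^0$. The map $f_l\pi$ lifts along $D_l\to D_l^0$ up to homotopy. The terms of $W$ are free, so the homotopy lifts too, and we obtain a strict lift $f_l'\colon W\to D_l$. It sends $Z$ into $D_l^{\ge1}$.

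Let $W^{(p)}\subset W^{\otimes j}$ be the sum of the tensor products in which $p$ of the factors are $Z$. The map $\bigotimes f'_l$ sends $W^{(p)}$ into $D^{\ge p}$. It thus induces a map $W^{\otimes j}/W^{(r+1)}\to D^{\le r}$ covering $\bigotimes f_l\colon Y^{\otimes j}\to D^0$. Consider the exact sequence
\[
0\to W^{(1)}/W^{(r+1)}\to W^{\otimes j}/W^{(r+1)}\to Y^{\otimes j}\to0 .
\]
The left term has a filtration with $r$ layers, each a direct sum of complexes of the form $Z\otimes X$. Its cohomology is killed by $c^{2r}$. Hence $c^{2r}\in H^*(E_r)=H^*(E_r;Y^{\otimes j})$ lifts to the middle term, and the image of this lift in $H^*(E_r;D^{\le r})$ is the required class.
\end{proof}

\subsection{The image of the $E$--transfer}

\begin{proposition}\label{prop:tate}
Let $r,j\ge1$ and $1\le s_1,\dots,s_j<m$. There is a class $\beta\in\tH^{2qr-j}(E_r;M_{2j})$ with transfer $h^{2qr}h_{m,s_1}\cdots h_{m,s_j}$.
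\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:tensor} with $D_l=C_2$, $u_l=F_{s_l}$ and $c=h^q$. The class $h^{2qr}(F_{s_1}\times\dots\times F_{s_j})$ lifts to $C_{2j}^{\le r}$. By Lemma~\ref{lem:support} it lifts to $\tH^{2qr+j}(E_r;C_{2j})$. Now use \eqref{eq:local}.
\end{proof}

\begin{corollary}\label{cor:Eimage}
Let $f\in H^*(E)$ have rank $a$, and let $\nu=h_{m,0}^{n_0}\cdots h_{m,m-1}^{n_{m-1}}$. Suppose that, for some $r\ge1$, the stem of $f\nu$ is less than $2^r$ and
\[
n_0\ge2qr,\qquad n_1+\dots+n_{m-1}\ge a+2qr .
\]
Then $f\nu$ is in the image of the $E$--transfer. In particular, for any $f$ and any good monomial $\mu$, the class $f\mu^N$ is in this image for all large $N$.
\end{corollary}

\begin{proof}
Take $j=a+2qr$, and choose the $s_l$ so that the transfer $\nu_1$ of $\beta$ divides $\nu$. Then $f\beta$ lies in $\tH^0(E_r;M_{2j})$, so it is represented by some $z\in P_{E_r}M_{2j}$. The degree of $z$ is less than $2^r$. Hence $z$ is $E$--annihilated and $\Tr^E(z)=f\nu_1$. The factor $\nu/\nu_1$ is in the image by \eqref{eq:rankone}. For the last assertion, take $r=\lceil\sqrt N\rceil$.
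\end{proof}

\subsection{The kernel of the $E$--transfer}
Put $\Lambda=H^*(E)[h^{-1}]$ and $U_n=\F[x_1^2,\dots,x_n^2]/(x_1^q,\dots,x_n^q)$.

\begin{lemma}\label{lem:localized}
There are $GL(n)$--equivariant isomorphisms $H^*(E;M_n)[h^{-1}]\cong\Lambda\otimes U_n$. Under them, concatenation on the right with $b_{q-2}$ is the inclusion $U_n\subset U_{n+1}$, and $\Tr^E$ is $h^n$ times the constant term.
\end{lemma}

\begin{proof}
For odd $l\ge-1$, let $X_l\subset M$ be spanned by the $b_i$ with $i$ odd and $i\le l$, or $i$ even and $i\le l+q-1$. The operation $P_m^0$ sends $b_{i+q-1}$ to $b_i$ for odd $i\ge1$, and kills the other basis elements. All other generators of $E$ have degree at least $2(q-1)$. So the $X_l$ are submodules, and for $l\ge1$ the quotient $X_l/X_{l-2}$ is the two-dimensional extension representing $h$. It follows that $H^*(E;(M/X_{-1})\otimes X)[h^{-1}]=0$ for every module $X$. Since $E$ acts trivially on $X_{-1}=\langle b_0,b_2,\dots,b_{q-2}\rangle$, inclusion gives
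\[
\Lambda\otimes X_{-1}^{\otimes n}\cong H^*(E;M_n)[h^{-1}].
\]

To identify the group action, let $\overline M_n\subset M_n$ be spanned by the monomials with all indices less than $q$. It is the dual of $R_n/\mathfrak mR_n$, so it is $GL(n)$--stable and $E$ acts trivially on it. For odd $i<q$, formula \eqref{eq:Pst} shows that $P_m^0$ is the only generator acting non-trivially on $b_{i+q-1}$. Thus $hb_i=0$ in $H^1(E;M)$. The localized cohomology is therefore, equivariantly, the tensor product of $\Lambda$ with the quotient of $\overline M_n$ by the monomials having an odd index.

This quotient is the dual of $U_n$. Multiplication into the one-dimensional socle of $U_n$ is a perfect $GL(n)$--invariant pairing, and it identifies $b_{i_1}\cdots b_{i_n}$ with $\prod_l x_l^{q-2-i_l}$. This gives the isomorphism and the statement about concatenation. Finally $\Tr^E(b_{q-2})=h$, and $\Tr^E(b_i)=0$ for $i<q-2$ for degree reasons.
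\end{proof}

\begin{proposition}\label{prop:Ekernel}
Let $\mu$ be a good monomial, and let $z\in P_EM_n$ satisfy $\Tr^E(z)=0$. There is an $E$--annihilated class $z_1$ such that $\Tr^E(z_1)$ is a power of $\mu$ and $[zz_1]=0$ in $\T(E)$.
\end{proposition}

\begin{proof}
We may assume $n\ge1$. By Lemma~\ref{lem:localized}, $z$ corresponds to a polynomial $u\in\Lambda\otimes U_n$ with zero constant term. Choose $L>n(q-2)$, and divide the variables of $U_{nL}$ into $L$ blocks $x^{(1)},\dots,x^{(L)}$ of length $n$. The degree of $u$ is less than $L$, so its $L$-th finite difference vanishes:
\[
\sum_{\emptyset\ne I\subset\{1,\dots,L\}}u\Bigl(\sum_{l\in I}x^{(l)}\Bigr)=0 .
\]
Each term is the translate of $u(x^{(1)})$ by some $\sigma_I\in GL(nL)$. Put
\[
z'=\sum_{I\ne\emptyset}\sigma_I\bigl(z\,b_{q-2}^{\,n(L-1)}\bigr)\in P_EM_{nL}.
\]
The number of terms is odd, so $[z']=[z\,b_{q-2}^{\,n(L-1)}]$ in $\T(E)$. By Lemma~\ref{lem:localized}, $h^cz'=0$ in $H^c(E;M_{nL})$ for some $c$.

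For any $r$, Proposition~\ref{prop:tate} with $j=c+2qr$ provides $\beta\in\tH^{-c}(E_r;M_{2j})$ with transfer $h^{2qr}h_{m,1}^j$. Let $z''\in P_{E_r}M_{2j}$ represent $h^c\beta$. The degree of $z'z''$ grows linearly in $r$, so we can choose $r$ with $\deg(z'z'')<2^r$. Then $z''$ is $E$--annihilated and $\Tr^E(z'')=(hh_{m,1})^j$. In Tate cohomology,
\[
z'\times h^c\beta=h^cz'\times\beta=0 .
\]
Hence $z'z''=v\omega_r$ for some $v\in M_{n'}$, where $n'=nL+2j\ge4qr$ and
\[
0<\deg v<(q^2+1)2^r<2^{n'-1}.
\]
By Dickson's theorem \cite{Dickson}, $R_{n'}$ has no non-zero $GL(n')$--invariants in degrees strictly between $0$ and $2^{n'-1}$. Dually, $v=\sum(1+\sigma_i)v_i$ with $\sigma_i\in GL(n')$. So $z'z''=\sum(1+\sigma_i)(v_i\omega_r)$. Each $v_i\omega_r$ is $E_r$--annihilated and of degree less than $2^r$, hence $E$--annihilated. Thus $[z'z'']=0$ in $\T(E)$.

To obtain $z_1$, multiply $b_{q-2}^{\,n(L-1)}z''$ by classes from \eqref{eq:rankone} until its transfer is a power of $\mu$.
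\end{proof}

\section{From the $E$--transfer to the Singer transfer}\label{sec:descent}

\subsection{An invariant functional}
The dual of $\st/\!/E$ is
\[
\OO=\F[\xi_1,\dots,\xi_{m-1},\xi_m^q,\xi_{m+1}^q,\dots].
\]
We make it a right $G$--module by $(\psi\gamma')(\gamma)=\psi(\gamma\gamma'^{-1})$. Restriction to $E$, followed by evaluation at the identity, is the change-of-rings isomorphism $H^*(\st;\OO)\cong H^*(E)$.

Give $\xi^T$ the weight $w(T)=\sum2^tT_t$, and let $J(D)\subset\OO$ be spanned by the monomials of weight at most $D$. By \eqref{eq:product} this is a submodule, and $J(D)J(D')\subset J(D+D')$.

For $k\ge3m$, define a sequence $\rho=(\rho_1,\rho_2,\dots)$ by
\[
\rho_t=\begin{cases}2^{k-t}-1&\text{if }1\le t<m,\\ 2^{k-t}-q&\text{if }m\le t<k-m,\\ 0&\text{if }t\ge k-m.\end{cases}
\]
Put $\theta_k=Sq(\rho)$ and $w_k=w(\rho)+2^k$. Let $\pi_k\colon\OO\to\F$ take the coefficient of $\xi^\rho$.

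\begin{lemma}\label{lem:spike}
If $D<w_k$, the restriction of $\pi_k$ to $J(D)$ is $\st$--linear.
\end{lemma}

\begin{proof}
The Steenrod squares generate $\st$. By \eqref{eq:product}, it therefore suffices to check invariance under the substitution $\xi_t\mapsto\xi_t+c\,\xi_{t-1}^2$, where $c$ is an indeterminate. Suppose that a monomial $\xi^T\in\OO$ produces a term $c^i\xi^\rho$ with $i>0$. Then there are integers $0\le j_t\le T_t$, not all zero, with
\[
\binom{T_t}{j_t}\text{ odd},\qquad \rho_t=T_t-j_t+2j_{t+1}\qquad(t\ge1).
\]
Let $t$ be maximal with $j_t\ne0$. Then $T_t=\rho_t+j_t$, so $j_t$ and $\rho_t$ have no binary digit in common. If $t\ge m$, then $q$ divides $T_t$ and hence $j_t$. In each of the three cases defining $\rho_t$, it follows that $j_t\ge2^{k-t}$.

If $t>1$, this gives $\rho_{t-1}\ge2j_t\ge2^{k-t+1}$, which is false. So $t=1$, and $w(T)=w(\rho)+2j_1\ge w_k$. Thus $\xi^T\notin J(D)$.
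\end{proof}

Let $z\in P_EM_n$ have degree $d$. The function $\gamma\mapsto z\gamma$ is an element
\[
\hat z=\sum_TzSq(T)\otimes\xi^T\in M_n\otimes\OO .
\]
It is $G$--invariant, since $(z\gamma\gamma'^{-1})\gamma'=z\gamma$. The operation $Sq(T)$ vanishes on polynomials of degree less than $\sum T_t$, and $w(T)=\deg Sq(T)+\sum T_t$. Hence $\hat z\in M_n\otimes J(d)$, and we may define
\[
\Theta(z)=\Tr^{\st}(\hat z)\in H^n(\st;J(d)).
\]

\begin{lemma}\label{lem:theta}
Let $z$ and $z'$ be $E$--annihilated.
\begin{enumerate}
\item[(i)] $\Theta(zz')=\Theta(z)\Theta(z')$.
\item[(ii)] If $\deg z<w_k$, then $z\theta_k$ is $\st$--annihilated and $\Tr^{\st}(z\theta_k)=(\pi_k)_*\Theta(z)$.
\item[(iii)] If $\Tr^E(z)=\res u$ with $u\in H^*(\st)$, then $\Theta(z)=u\cdot1$ in $H^*(\st;J(D))$ for all large $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $z\mapsto\hat z$ and the transfer are multiplicative. Part (ii) follows from Lemma~\ref{lem:spike} and the identity $z\theta_k=(1\otimes\pi_k)\hat z$. For (iii), the change-of-rings isomorphism sends $\Theta(z)$ to $\Tr^E(z)$ and $u\cdot1$ to $\res u$. So the two classes agree in $H^*(\st;\OO)$, which is the colimit of the $H^*(\st;J(D))$.
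\end{proof}

\subsection{Classes on which $\theta_k$ acts non-trivially}
To use Lemma~\ref{lem:theta}, we need classes of degree well below $w_k$ whose transfers survive $\theta_k$.

\begin{proposition}\label{prop:room}
Let $\mu$ be a good monomial and let $D\ge0$. There are integers $k,N$ and an $E$--annihilated class $z_0$ such that
\[
\deg z_0+D<w_k,\qquad \Tr^E(z_0)\,\theta_k=\mu^N .
\]
\end{proposition}

\begin{proof}
Write $\mu=\prod_sh_{m,s}^{i_s}$, and put
\[
\mu_t=\prod_{s=1}^{m-1}h_{m+t,s}^{i_s}\quad(t\ge0),\qquad \ell=\sum_{s=1}^{m-1}i_s,\qquad \kappa=\sum_{s=1}^{m-1}2^{m+s}i_s .
\]
The stem of $\mu$ is $d=\sum_{s=0}^{m-1}(2^{m+s}-2^s-1)i_s$, so \eqref{eq:good} says exactly that $d<\kappa$. We let $k$ tend to infinity. Implied constants depend only on $\mu$.

For $1\le t<k-m$ we choose a monomial $f_t$ in $h_{m+t,0},\dots,h_{m+t,m-1}$, and compute the coefficient of $\xi_t^{\rho_t}$ in $f_t\gamma$, regarded as a polynomial in $\xi_t$. By \eqref{eq:triangular}, $\mu_t\gamma$ has degree $\kappa$ in $\xi_t$, with leading coefficient $\mu_0$.

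Suppose first that $t\ge m$. Both $\rho_t$ and $\kappa$ are multiples of $q$. Write $\rho_t=a_t\kappa+c_tq$ with $0\le c_t<\kappa/q$, and set
\[
f_t=\mu_t^{a_t}\,h_{m+t,0}^{c_t}.
\]
Then $f_t\gamma$ has degree $\rho_t$ in $\xi_t$, with leading coefficient $\mu_0^{a_t}h^{c_t}$.

Suppose next that $t<m$, and let $Q=2^{2m-1}$. Write $2^{k-t}-Q=a_t\kappa+c_tQ$, where $Q$ divides $a_t$ and $0\le c_t<\kappa$. Set
\[
f_t=h_{m+t,0}^{Q-1}\,f_t',\qquad f_t'=\mu_t^{a_t}\,h_{m+t,m-1}^{c_t}.
\]
By \eqref{eq:triangular}, $f'_t\gamma$ is a polynomial in $\xi_t^Q$. Its degree in $\xi_t$ is $2^{k-t}-Q$, and its leading coefficient is $\mu_0^{a_t}h_{m,m-1}^{c_t}$. For some $v$ not involving $\xi_t$, the other factor is
\[
(h_{m+t,0}\gamma)^{Q-1}=\prod_{i=0}^{2m-2}\bigl(v+h_{m,t}\,\xi_t+h\,\xi_t^q\bigr)^{2^i}.
\]
The exponents of $\xi_t$ in this product are the sums $\sum2^i\epsilon_i$ with $\epsilon_i\in\{0,1,q\}$. If such a sum is congruent to $-1$ modulo $Q$, then successively $\epsilon_0=1$, $\epsilon_1=1$, and so on. Hence the coefficient of $\xi_t^{\rho_t}$ in $f_t\gamma$ is $h_{m,t}^{Q-1}\mu_0^{a_t}h_{m,m-1}^{c_t}$.

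Let $f=\prod f_t$ and $a=\sum a_t$. The polynomial $f_t\gamma$ involves only $\xi_1,\dots,\xi_t$, and the coefficients just found involve no $\xi_i$. We can therefore extract the coefficient of $\xi^\rho$ in $f\gamma$ one variable at a time, starting with the largest $t$. The result is
\[
f\theta_k=\mu_0^a\,\nu_0,
\]
where $\nu_0$ is a monomial of rank $O(k)$ in the $h_{m,s}$. Moreover
\[
\sum_t\rho_t=2^k+O(k),\qquad a=2^k/\kappa+O(k),\qquad \operatorname{rank}f=a\ell+O(k).
\]

Put $N=2a+k^2$. For large $k$, the quotient $\nu=\mu^N/(\mu_0^a\nu_0)$ is a monomial in the $h_{m,s}$. Its exponent of $h$ is at least $N-O(k)$, and its other exponents sum to $(a+k^2)\ell-O(k)$. As $\nu$ is invariant, $(f\nu)\theta_k=\mu^N$. The stem of $f\nu$ is thus $Nd+\deg\theta_k=O(k2^k)$. For large $k$, Corollary~\ref{cor:Eimage} applies with $r=2k$, and gives $z_0$ with $\Tr^E(z_0)=f\nu$. Finally,
\[
w_k-\deg z_0=2^k+\sum_t\rho_t-Nd=2^{k+1}\Bigl(1-\frac d\kappa\Bigr)+O(k^2),
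\]
which exceeds $D$ for large $k$.
\end{proof}

\begin{corollary}\label{cor:descent}
With the notation of Proposition~\ref{prop:room}, put $\Phi(z)=(zz_0)\theta_k$ for $E$--annihilated classes $z$ of degree at most $D$. Then $\Phi(z)$ is $\st$--annihilated, and the following hold.
\begin{enumerate}
\item[(i)] If $\Tr^E(z)$ is $\st$--invariant, then $\res\Tr^{\st}\Phi(z)=\Tr^E(z)\,\mu^N$.
\item[(ii)] If $\Theta(z)=u\cdot1$ in $H^*(\st;J(D))$, then $\Tr^{\st}\Phi(z)=u\cdot\Tr^{\st}\Phi(1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion is Lemma~\ref{lem:theta}(ii). Part (i) follows from the $\st$--linearity of $\Tr^E$ and the Cartan formula. In (ii) we have $\Theta(zz_0)=u\,\Theta(z_0)$ in the cohomology of $J(D+\deg z_0)$. By Lemma~\ref{lem:spike}, $\pi_k$ is $\st$--linear on this module. Applying it gives the formula.
\end{proof}

\section{Applications to the Singer transfer}\label{sec:applications}

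The proof of Theorem~\ref{thm:general} occupies the first two subsections, in which $\delta$ is good of type $m$ and $\res\delta=\mu$.

\subsection{The localized transfer is surjective}\label{subsec:onto}
Let $u\in H^{*,*}(\st)$. By Corollary~\ref{cor:Eimage} and \eqref{eq:rankone}, there is $N_1\ge1$ such that the restrictions of $\delta$, $\delta^2$ and $\delta^{N_1}u$ are $E$--transfers. Choose preimages for them, and take $D$ large enough for Lemma~\ref{lem:theta}(iii) to hold for all three. Apply Corollary~\ref{cor:descent} with this $D$, and put $\tau=\Tr^{\st}\Phi(1)$. Then $\res\tau=\mu^N$, and
\begin{equation}\label{eq:three}
\delta\tau,\quad\delta^2\tau,\quad\delta^{N_1}u\tau\ \in\ \operatorname{im}\varphi .
\end{equation}

The class $\delta\tau+\delta^{N+1}$ restricts to zero on $E(m)$. It also does so on every other $E(m')$, because $\delta$ does. By Theorem~\ref{thm:Palmieri} there is a power $L$ of $2$ with $(\delta\tau)^L=\delta^{N'}$, where $N'=(N+1)L$. Multiplying \eqref{eq:three} by $(\delta\tau)^{L-1}$, we find that
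\[
\delta^{N'},\quad\delta^{N'+1},\quad\delta^{N'+N_1-1}u\ \in\ \operatorname{im}\varphi .
\]
The first two show that all large powers of $\delta$ are in the image. The third then gives statement (i) of Theorem~\ref{thm:main} for $\delta$.

\subsection{The localized transfer is injective}
We prove statement (ii) under the weaker hypothesis that $z\in P_{\st}M_n$ has $\Tr^E(z)=0$. By Proposition~\ref{prop:Ekernel}, there are $E$--annihilated classes $z_1,v_i$ and invertible matrices $\sigma_i$ such that $\Tr^E(z_1)$ is a power of $\mu$ and
\[
zz_1=\sum(1+\sigma_i)v_i .
\]
Apply Corollary~\ref{cor:descent} with $D=\deg(zz_1)$. Since $z$ is $\st$--annihilated and Steenrod operations commute with linear substitutions,
\[
z\,\Phi(z_1)=\Phi(zz_1)=\sum(1+\sigma_i)\Phi(v_i),
\]
where each $\sigma_i$ is extended by the identity. Hence $\zeta_1=[\Phi(z_1)]$ annihilates $[z]$ in $\T(\st)$, and $\res\varphi(\zeta_1)$ is a power of $\mu$.

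By Section~\ref{subsec:onto}, there is $\zeta_2$ whose transfer is a positive power of $\delta$. By Theorem~\ref{thm:Palmieri}, $\varphi(\zeta_1\zeta_2)$ differs from a power of $\delta$ by a nilpotent class. So $\zeta=(\zeta_1\zeta_2)^{2^l}$ has the required property for large $l$. This proves (ii), and with it the first isomorphism of Theorem~\ref{thm:general}.

For the second isomorphism, suppose that $\res u=0$. Write $\delta^Nu=\Tr^{\st}(z)$. Then $\Tr^E(z)=0$, so the argument just given shows that a power of $\delta$ kills $u$. Now let $f\in H^*(E)^{\st}$. Corollary~\ref{cor:Eimage} gives $z$ with $\Tr^E(z)=f\mu^{N_1}$, and Corollary~\ref{cor:descent}(i) shows that $f$ times a power of $\mu$ is the restriction of $\Tr^{\st}\Phi(z)$. This completes the proof of Theorem~\ref{thm:general}.\qed

\subsection{The classes $d_0$ and $e_0$}
Zachariou \cite{Zachariou} showed that $d_0$ and $e_0$ restrict to $h_{2,0}^2h_{2,1}^2$ and $h_{2,0}h_{2,1}^3$ on $E(2)$; see also \cite[Section 6]{Ha}. For $m=2$, condition \eqref{eq:good} reads $2i_0<3i_1$, so both monomials are good. Both classes vanish on $E(m')$ for $m'\ge3$, where a non-zero class of rank $4$ has stem at least $24$. They vanish on $E(1)$ because they are killed by a power of $h_0$, which is non-zero in the domain $H^*(E(1))$. So $d_0$ and $e_0$ are good, and parts (i) and (ii) of Theorem~\ref{thm:main} follow.

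For part (iii) we use Wood's theorem \cite{Wood}, as H\`a did for $g$. Let $\alpha(d)$ be the number of ones in the binary expansion of $d$. The theorem says that a monomial of degree $d$ with exactly $c$ odd exponents is $\st$--decomposable if $\alpha(d+c)>c$. Let $B\subset E(2)$ be generated by $P_2^0$ and $P_2^1$.

\begin{proposition}\label{prop:miss}
If $u\in H^{*,*}(\st)$ restricts to $h_{2,0}^ah_{2,1}^b$ on $B$ and $\alpha(a+3b)>b$, then $u$ is not in the image of the Singer transfer.
\end{proposition}

\begin{proof}
The cohomology of a $B$--module $X$ is computed by the complex $X\otimes\F[h_{2,0},h_{2,1}]$ with differential $P_2^0\otimes h_{2,0}+P_2^1\otimes h_{2,1}$. We use this complex to evaluate the connecting maps that define $\Tr^B$. For a polynomial $v$, let $L_s(v)$ be the polynomial part of $P_2^s(x^{-1}\otimes v)$. Then for $z\in P_BM_{a+b}$, the coefficient of $h_{2,0}^ah_{2,1}^b$ in $\Tr^B(z)$ is the value of $z$ on
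\[
\sum L_{s_1}\cdots L_{s_{a+b}}(1),
\]
the sum being over all sequences with $a$ zeros and $b$ ones.

A Steenrod operation never turns an even exponent into an odd one, and $P_2^0$ has odd degree. So $L_0$ does not increase the number of odd exponents, and $L_1$ increases it by at most one. Every monomial in the sum therefore has degree $d=2a+5b$ and $c\le b$ odd exponents. Since
\[
\alpha(d+c)\ge\alpha(d+b)-(b-c)=\alpha(a+3b)-b+c>c,
\]
the sum is $\st$--decomposable. Hence every $\st$--annihilated $z$ vanishes on it.
\end{proof}

The class $P^jd_0$ restricts to $h_{2,0}^{4j+2}h_{2,1}^2$ on $B$. Indeed, on the subalgebra generated by $Sq^1$, $Sq^2$ and $Sq^4$, the periodicity operator becomes multiplication by the class of bidegree $(4,12)$ that restricts to $h_{2,0}^4$; see \cite{Adams,MT}. So for $\delta^N\cdot P^jd_0$ with $N$ fixed, $b$ is constant while $a$ runs through an arithmetic progression of difference $4$. The function $\alpha(a+3b)$ is unbounded on this progression, and Theorem~\ref{thm:main}(iii) follows from Proposition~\ref{prop:miss}.\qed

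\subsection{The size of the image}
We finish with the proof of Corollary~\ref{cor:large}. By \eqref{eq:triangular}, $G$ acts on the polynomial ring in the $m(l+1)$ variables $h_{t,s}$, $t\le m+l$, through the unipotent group of dimension $l$ with coordinates $\xi_1,\dots,\xi_l$. By Rosenlicht's theorem \cite{Rosenlicht}, the transcendence degree of the field of rational invariants is the codimension of a general orbit, so it is at least $m(l+1)-l$. For a unipotent group acting on a polynomial ring, this field is the fraction field of the ring of invariants.

As $m\ge2$, it follows that $H^*(E)^{\st}$ contains an infinite algebraically independent sequence $\mu,f_1,f_2,\dots$ of bihomogeneous elements. By Theorem~\ref{thm:general}, suitable multiples $f_i\mu^{N_i}$ are restrictions of classes in $\operatorname{im}\varphi$. These classes are algebraically independent, which is the first assertion.

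Now fix $n$. The maps in \eqref{eq:local} are $K$--linear, with $\mathfrak m$ acting as zero on the last term. Taking $r$ large, we see that $\Tr^E$ factors through $P_EM_n/\mathfrak mP_EM_n$. This space is dual to the socle of the finitely generated $K$--module $\F\otimes_ER_n$, so it is finite dimensional. If $\operatorname{im}\varphi$ were generated by classes of bounded rank, its restriction to $E$ would therefore be a finitely generated algebra. This contradicts the preceding paragraph.\qed

\end{document}
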